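\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sk}{\mathbf{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\tH}{\widehat{H}^0}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cr}{Cr}

\begin{document}
\title{Wild automorphisms with isolated fixed points}
\author{Claude}
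\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $d$ in characteristic $p>0$.
We prove that an automorphism of order $p$ has at most
$d!\,(2d)^d\sum_i h^i(X,\cO_X)$ isolated fixed points, counted with
multiplicity, whatever the prime $p$. The same holds for the isolated zeros of a
$p$-nilpotent vector field. We also bound the order of a $p$-power automorphism
whose power of order $p$ has an isolated fixed point. For rational varieties this
bound is sharp, and it proves a special case of a conjecture of Dolgachev in all
dimensions and characteristics.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Throughout, $X$ is a smooth connected projective variety of dimension $d\ge 1$
over an algebraically closed field $\sk$ of characteristic $p>0$. An isolated
fixed point $x$ of an automorphism $\tau$ has a multiplicity $\mu(x)$, the length
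at $x$ of the intersection of the graph of $\tau$ with the diagonal. If all fixed
points are isolated, then
$$\sum_x\mu(x)=\sum_i(-1)^i\,\mathrm{tr}\bigl(\tau^*\,|\,H^i_{\text{\'et}}(X,\mathbb{Q}_\ell)\bigr)$$
is the Lefschetz number of $\tau$. We shall compare these multiplicities with
$$h(X):=\sum_{i=0}^d\dim_\sk H^i(X,\cO_X).$$

For automorphisms of order prime to $p$ no comparison is possible, since on
rational surfaces they can have arbitrarily many isolated fixed points. The wild
case is different. If $X$ is a curve of genus $g$ and $\tau$ has order $p$, the
Riemann--Hurwitz formula gives
\begin{equation}\label{eq: curve}
\sum_x\mu(x)\le 2+\frac{2g}{p-1}\le 2h(X).
\end{equation}
This argument is special to curves. For $d\ge2$ the quotient map is \'etale in
codimension one near an isolated fixed point, so the ramification divisor does
not see the point.

Isolated wild fixed points in higher dimension have been approached from two
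sides. Locally, Artin \cite{Artin} described the involutions of a smooth surface
germ in characteristic two, and Lorenzini and Schr\"oer \cite{LS} studied a class
of actions generalising them. Globally, Dolgachev and Keum \cite{DK} used
equivariant coherent cohomology to analyse wild automorphisms of K3 surfaces,
and Ito and Schr\"oer \cite{IS} used it for products of Artin--Schreier curves.

Our first goal is to extend \eqref{eq: curve} to every dimension, with a constant
independent of $p$. The proof treats the group schemes $\Z/p\Z$ and $\alpha_p$
together, so we use the following term.

\begin{Def}\label{Def: wild}
A \emph{wild symmetry} of $X$ is either an automorphism $\tau$ of order $p$, or
a non-zero global vector field $\delta$ with $\delta^p=0$. In the second case
the \emph{fixed scheme} is the zero scheme of $\delta$. In both cases $\mu(x)$
is the length of the fixed scheme at an isolated point $x$.
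\end{Def}

\begin{Thm}[Theorem~\ref{Thm: multiplicity}]\label{Thm: front 1}
Let $\Sigma$ be the set of isolated fixed points of a wild symmetry of $X$. Then
$$\sum_{x\in\Sigma}\mu(x)\le \min\{\,p^d,\ d!\,(2d)^d\,\}\cdot h(X).$$
If $h(X)=1$, for instance if $X$ is rational, then $\Sigma$ has at most one
point, and its multiplicity is at most $(2d)^d$.
\end{Thm}

The fixed locus may have other components of positive dimension. The first
inequality is sharp in every dimension when $p=2$. For every $p$, no constant
smaller than $2^d$ would do (\S~\ref{Subsec: examples}).

Because the bound is uniform in $p$, it has a consequence over the complex
numbers.

\begin{Cor}[Corollary~\ref{Cor: complex}]
If a smooth complex projective variety of dimension $d$ admits an action of
$\mathbb{G}_a$ with finitely many fixed points, then the sum of its Betti
numbers is at most $(2d)^d$.
\end{Cor}

When the action extends to a Borel subgroup of $\mathrm{SL}_2$, Akyildiz and
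Carrell \cite{AC} give a product formula for the Poincar\'e polynomial in terms
of the weights of the torus. No torus action is assumed above.

We next turn to automorphisms of order $p^n$. Dolgachev \cite{Dol09} proved that
the plane Cremona group in characteristic $p$ has no element of order $p^3$. He
conjectured that the Cremona group $\Cr_d(\sk)$ of rank $d$ has no element of
order $p^{d+1}$ (cf. \cite{Dol10}).

\begin{Thm}[Theorem~\ref{Thm: order}]\label{Thm: front 2}
Let $\sigma$ be an automorphism of $X$ of order $p^n$, $n\geq1$, such that
$\sigma^{p^{n-1}}$ has an isolated fixed point. Then
$$p^{n-1}\le d\cdot\frac{p\,h(X)-1}{p-1}.$$
If $X$ is rational, then $p^{n-1}\le d$, and in particular $n\le d$.
\end{Thm}

The equality $p^{n-1}=d$ occurs for all $p$ and $n$ (Example~\ref{Exa: order}).

We do not prove Dolgachev's conjecture in general. We prove it only under a
hypothesis on fixed points, which can also be imposed fibrewise
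(Corollary~\ref{Cor: Cremona}). Some Cremona transformations have no model
satisfying the hypothesis of Theorem~\ref{Thm: front 2}
(Example~\ref{Exa: Witt}). We also do not know the best constant in
Theorem~\ref{Thm: front 1} when $p$ is odd and $d\geq2$.

Both theorems come from the study of one ideal of $\cO_{X,x}$, formed by the
functions whose norm is a trace. In \S~\ref{Sec: norm} we bound its colength by
$h(X)$. This step adapts the localisation argument of Smith theory to the
equivariant sheaf cohomology of Grothendieck \cite[Ch.~V]{Tohoku}, the tool used
in \cite{DK, IS}. The main new step is in \S~\ref{Subsec: arcs}: along every
formal arc through $x$, this ideal vanishes to at least $1/(2d)$ times the order
of the ideal of the fixed scheme.

\bigskip
\begin{center}
{\bf Conventions}
\end{center}
\begin{enumerate}[a)]
\item automorphisms are defined over the ground field;
\item for an ideal $\fa$, we write $\overline{\fa}$ for its integral closure and
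$\fa^{[p]}$ for the ideal generated by the $p$-th powers of its elements;
\item an \emph{arc} of a local $\sk$-algebra $(R,\fm)$ is a local
$\sk$-homomorphism $\gamma:R\to\sk[[t]]$ with $\gamma(\fm)\ne0$;
\item $\ord_\gamma f$ is the $t$-adic order of $\gamma(f)$, and
$\ord_\gamma\fa:=\min_{f\in\fa}\ord_\gamma f$;
\item we use freely that $h(X)=1$ when $X$ is rational, since the groups
$H^i(X,\cO_X)$ are birational invariants of smooth projective varieties
\cite{CR}.
\end{enumerate}

\section{Preliminaries}
\subsection{Traces and norms}
Given a wild symmetry, we put
$$(T,\varepsilon):=(\tau^*-1,\,1)\qquad\text{or}\qquad(T,\varepsilon):=(\delta,\,0).$$
In both cases $T$ is a $\sk$-linear operator on functions with $T^p=0$ and
\begin{equation}\label{eq: Leibniz}
T(1)=0,\qquad T(fg)=f\,Tg+g\,Tf+\varepsilon\,Tf\,Tg.
\end{equation}
Thus $\Ker T$ is a subring, and $T$ is linear over it. Define the \emph{trace}
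and the \emph{norm} by
$$\Tr:=T^{p-1},\qquad N(f):=\prod_{j=0}^{p-1}(1+\varepsilon T)^jf.$$
Both take values in $\Ker T$. For an automorphism they are the usual trace and
norm of the group $\langle\tau\rangle$. For a vector field, $N(f)=f^p$.

Let $x$ be a closed fixed point, with local ring $(R,\fm)$. The fixed scheme is
defined at $x$ by the ideal $I_x\subseteq\fm$ generated by $T(R)$. The
\emph{Tate cohomology ring} at $x$ is
$$\tH(R):=\Ker(T:R\to R)\,/\,\Tr(R).$$

\begin{Lem}\label{Lem: generators}
If $x_1,\dots,x_d$ generate $\fm$, then $I_x=(Tx_1,\dots,Tx_d)$.
\end{Lem}
\begin{proof}
Call the right-hand side $I'$. By \eqref{eq: Leibniz}, $T$ sends polynomials in
the $x_j$ into $I'$, and $T(\fm^r)\subseteq\fm^r$ for all $r$. So
$T(R)\subseteq I'+\fm^r$ for all $r$. By Krull's intersection theorem,
$T(R)\subseteq I'$.
\end{proof}

\begin{Def}[Norm ideal]\label{Def: norm ideal}
The \emph{norm ideal} at $x$ is $J_x:=\{f\in R\mid N(f)\in\Tr(R)\}$.
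\end{Def}

That $J_x$ is an ideal follows from the classical additivity of the norm modulo
traces (the Tate-valued Frobenius, cf. \cite[Ch.~IV]{NS}). We recall the argument.

\begin{Lem}\label{Lem: norm}
The set $J_x$ is a proper ideal of $R$, and
$$J_x^{[p]}\subseteq I_x,\qquad \dim_\sk R/J_x\le\dim_\sk\tH(R).$$
\end{Lem}
\begin{proof}
We claim that $N$ induces a ring homomorphism $R\to\tH(R)$. Only the additivity
for $\varepsilon=1$ needs a proof. The terms of $N(f+g)-N(f)-N(g)$ are indexed
by the non-empty proper subsets of $\Z/p\Z$. Translation permutes these subsets
freely, so the sum of the terms is a trace.

The homomorphism has kernel $J_x$, and it is semilinear for the Frobenius of the
perfect field $\sk$. This gives the inequality. Finally $N(f)\equiv f^p$ modulo
$I_x$, and $\Tr(R)\subseteq I_x$. Hence $J_x^{[p]}\subseteq I_x\subseteq\fm$.
\end{proof}

\subsection{Weights}
Let $A=\sk[[z_1,\dots,z_r]]$, and give each $z_j$ a real weight $w_j>0$. For
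$g\in A$, let $v(g)$ be the least weight of a monomial occurring in $g$, with
$v(0)=\infty$. Then $v$ is a valuation. It defines the usual topology of $A$,
and its associated graded ring is $\sk[z_1,\dots,z_r]$.

\begin{Lem}\label{Lem: weights}
Let $T:A\to A$ be a continuous $\sk$-linear map satisfying \eqref{eq: Leibniz},
and let $\lambda>0$. Suppose that $v(Tz_j)\ge w_j+\lambda$ for all $j$. Then for
all $g\in A$,
$$v(Tg)\ge v(g)+\lambda,\qquad v(g+\varepsilon Tg)=v(g).$$
\end{Lem}
\begin{proof}
By \eqref{eq: Leibniz}, if the inequality holds for $f$ and $g$, it holds for
$fg$. So it holds for monomials, and then for all series by linearity and
continuity. The equality follows from it.
\end{proof}

\subsection{Multiplicities of ideals}
We write $e(\fa)$ for the Hilbert--Samuel multiplicity, and collect the facts we
need.

\begin{Thm}\label{Thm: algebra}
Let $(R,\fm)$ be the local ring of $X$ at a closed point, and let $\fa,\fb$ be
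$\fm$-primary ideals.
\begin{enumerate}[(1)]
\item {\rm (\cite[Ch.~11]{HS})} If $\fa$ is generated by $d$ elements, then
$e(\fa)=\dim_\sk R/\fa$.
\item {\rm (\cite[Ch.~11]{HS})} If $\fb^r\subseteq\overline{\fa}$, then
$e(\fa)\le r^de(\fb)$.
\item {\rm (Lech \cite{Lech})} We have $e(\fa)\le d!\,\dim_\sk R/\fa$.
\item {\rm (Kunz \cite{Kunz})} We have $\dim_\sk R/\fa^{[p]}=p^d\dim_\sk R/\fa$.
\end{enumerate}
\end{Thm}

\section{The colength of the norm ideal}\label{Sec: norm}
\subsection{Statement of the result}
Fix a wild symmetry of $X$. Let $Z\subseteq X$ be its fixed locus and $\Sigma$
the finite set of isolated points of $Z$.

\begin{Thm}\label{Thm: Smith}
(1) We have $\sum_{x\in\Sigma}\dim_\sk\cO_{X,x}/J_x\le h(X)$.

(2) Suppose that the symmetry is an automorphism and that Frobenius acts
bijectively on every $H^i(X,\cO_X)$. Then $J_x$ is the maximal ideal for all
$x\in\Sigma$.
\end{Thm}

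For curves, part (2) is the case of order $p$ of Nakajima's theorem on the
ramification of ordinary curves \cite{Nakajima}.

\subsection{Proof of Theorem~\ref{Thm: Smith}}
For an automorphism, let $\pi:X\to Y=X/\langle\tau\rangle$ be the quotient
morphism, which is finite. For a vector field, let $Y=X$ and $\pi=\mathrm{id}$.
In both cases $Y$ is a Noetherian space of dimension $d$, and $T$ acts on the
sheaf $\cA:=\pi_*\cO_X$. We have $H^i(Y,\cA)=H^i(X,\cO_X)$, and the stalk of
$\cA$ at $\pi(x)$ is $\cO_{X,x}$ for $x\in\Sigma$.

Consider the following complex of sheaves of $\sk$-vector spaces, starting in
degree zero:
$$K^\bullet:\qquad \cA\xrightarrow{\ T\ }\cA\xrightarrow{\ \Tr\ }\cA
\xrightarrow{\ T\ }\cA\xrightarrow{\ \Tr\ }\cdots.$$
Let $L^\bullet$ be its quotient by the subsheaf $\Ker T$ placed in degree zero.

\begin{Lem}\label{Lem: exact}
The complex $L^\bullet$ is exact on $Y\setminus\pi(Z)$.
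\end{Lem}
\begin{proof}
Let $x\notin Z$ be a closed point. We first find a section $u$ of $\cA$ near
$\pi(x)$ whose trace is invertible.
\begin{itemize}
\item For an automorphism, take $u$ equal to $1$ at $x$ and to $0$ at the other
points of the orbit of $x$.
\item For a vector field, choose $f$ vanishing at $x$ with $Tf$ invertible at
$x$, and take $u=f^{p-1}$. Then $\Tr u\equiv(p-1)!\,(Tf)^{p-1}$ modulo $f$.
\end{itemize}
After dividing $u$ by its trace, we have $\Tr u=1$. Every local section $g$ of
$\Ker T$ then equals $\Tr(gu)$. So $\Ker T=\im T^{p-1}$ near $\pi(x)$.

It follows by induction on $j$ that $\Ker T^j=\im T^{p-j}$ for $1\le j\le p-1$.
Indeed, if $T^jg=0$, then $T^{j-1}g=T^{p-1}g'$ for some $g'$, and
$g-T^{p-j}g'\in\Ker T^{j-1}$. The cases $j=1$ and $j=p-1$ give the lemma.
\end{proof}

\begin{Lem}\label{Lem: surjective}
For every even integer $m>d$, taking germs defines a surjection
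$$\HH^m(Y,K^\bullet)\longrightarrow\bigoplus_{x\in\Sigma}\tH(\cO_{X,x}).$$
\end{Lem}
\begin{proof}
The sheaf $\Ker T$ has no cohomology in degrees greater than $d$. Hence
$\HH^m(Y,K^\bullet)=\HH^m(Y,L^\bullet)$. Cover $Y$ by the open sets
$$U=Y\setminus\pi(Z\setminus\Sigma),\qquad V=Y\setminus\pi(\Sigma).$$
By Lemma~\ref{Lem: exact}, $L^\bullet$ is exact on $U\cap V$. So the
Mayer--Vietoris sequence gives
$$\HH^m(Y,L^\bullet)=\HH^m(U,L^\bullet)\oplus\HH^m(V,L^\bullet).$$
On $U$, the cohomology sheaves of $L^\bullet$ are supported on the finite set of
closed points $\pi(\Sigma)$. Therefore $\HH^m(U,L^\bullet)$ is the sum of the
stalks of the $m$-th cohomology sheaf at these points. As $m$ is even and
positive, the stalk at $\pi(x)$ is $\tH(\cO_{X,x})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Smith}]
There is a first quadrant spectral sequence
$$E_1^{a,b}=H^b(Y,K^a)=H^b(X,\cO_X)\ \Longrightarrow\ \HH^{a+b}(Y,K^\bullet).$$
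Each $b$ contributes at most one term to a given total degree. So
$\dim_\sk\HH^m(Y,K^\bullet)\le h(X)$ for all $m$. Part (1) now follows from
Lemmas~\ref{Lem: surjective} and \ref{Lem: norm}.

In the situation of (2), the $p$-th power map commutes with $T$. It therefore
acts on $K^\bullet$ and on the spectral sequence. It is bijective on the $E_1$
page, hence on $\HH^m(Y,K^\bullet)$. By Lemma~\ref{Lem: surjective} it is
surjective, hence bijective, on the finite-dimensional algebra $\tH(\cO_{X,x})$.
This algebra is therefore reduced. The Artinian local ring $\cO_{X,x}/J_x$
embeds in it, so it is a field.
\end{proof}

\section{Fixed points of large multiplicity}
\subsection{Statement of the main result}
\begin{Thm}\label{Thm: multiplicity}
Let $\Sigma$ be the set of isolated fixed points of a wild symmetry of $X$.
\begin{enumerate}[(1)]
\item We have $\sum_{x\in\Sigma}\mu(x)\le\min\{p^d,\ d!\,(2d)^d\}\cdot h(X)$.
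\item If $h(X)=1$, then $|\Sigma|\le1$, and $\mu(x)\le(2d)^d$ for $x\in\Sigma$.
\item If the symmetry is an automorphism and Frobenius acts bijectively on every
$H^i(X,\cO_X)$, then $\mu(x)\le(2d)^d$ for all $x\in\Sigma$.
\end{enumerate}
\end{Thm}

The inclusion $J_x^{[p]}\subseteq I_x$ accounts for the constant $p^d$. To remove
the dependence on $p$ we need the following local statement.

\begin{Prop}\label{Prop: arcs}
Let $x\in\Sigma$. For every arc $\gamma$ of $\cO_{X,x}$,
$$\ord_\gamma J_x\ \ge\ \frac{1}{2d}\,\ord_\gamma I_x.$$
\end{Prop}

We prove the proposition in \S~\ref{Subsec: arcs} and deduce the theorem in
\S~\ref{Subsec: proof main}.

\subsection{Proof of Proposition~\ref{Prop: arcs}}\label{Subsec: arcs}
We shall construct a valuation centred along the arc such that $T$ raises it by
a fixed fraction of $\ord_\gamma I_x$. The only obstacle is an eigenvalue of
small order in the linear part of $T$, and the relation $T^p=0$ will exclude it.

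\subsubsection{Coordinates along the arc}
Write $\widehat{\cO}_{X,x}=\sk[[x_1,\dots,x_d]]$, and put
$$a_j:=Tx_j,\qquad \xi_j:=\gamma(x_j)\in t\,\sk[[t]],\qquad
M:=\Bigl(\frac{\partial a_j}{\partial x_l}(\xi)\Bigr)_{j,l}.$$
The valuation ring of a finite extension of $\sk((t))$ is again a power series
ring over $\sk$. Passing to such an extension multiplies both sides of the
desired inequality by the same number. So we may assume that all eigenvalues of
$M$ lie in $\sk[[t]]$. Put
$$c:=\ord_\gamma I_x.$$
As $I_x$ is primary to the maximal ideal, we have $0<c<\infty$.

Extend $T$ continuously and $\sk[[t]]$-linearly to $A:=\sk[[t,x_1,\dots,x_d]]$.
The relations $T^p=0$ and \eqref{eq: Leibniz} still hold. The elements
$z_j:=x_j-\xi_j$ satisfy $A=\sk[[t,z_1,\dots,z_d]]$, and $Tz_j=a_j(\xi+z)$. So
the part of $Tz$ that is linear in $z$ has matrix $M$.

We can triangularise $M$ over $\sk[[t]]$: take an invariant full flag over
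$\sk((t))$ and intersect it with the lattice $\bigoplus_j\sk[[t]]z_j$. After a
$\sk[[t]]$-linear change of the $z_j$ we therefore have
\begin{equation}\label{eq: normal form}
Tz_j=b_j+m_{jj}z_j+\sum_{l>j}m_{jl}z_l+Q_j,\qquad 1\le j\le d,
\end{equation}
where
$$b_j\in t^c\,\sk[[t]],\qquad m_{jl}\in\sk[[t]],\qquad Q_j\in(z_1,\dots,z_d)^2.$$
The change of coordinates does not alter the ideal $(z_1,\dots,z_d)$. Thus
\begin{equation}\label{eq: constant term}
f\equiv\gamma(f)\pmod{(z_1,\dots,z_d)}\qquad\text{for all }f\in\cO_{X,x}.
\end{equation}

Modulo $t$, the matrix $M$ describes the action of $T$ on the cotangent space at
$x$, which is nilpotent. Hence
$$s:=\min_j\ord_t m_{jj}$$
is positive, possibly infinite.

\subsubsection{The valuation}
Put $\lambda:=\min\{s,\,c/(2d)\}>0$. Let $v$ be the valuation of $A$ for which
$t$ has weight $1$ and $z_j$ has weight
$$w_j:=\frac c2+(j-1)\lambda.$$
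For every $j$ we have
\begin{equation}\label{eq: slack}
w_j+\lambda\ \le\ \frac c2+d\lambda\ \le\ c.
\end{equation}
The terms of \eqref{eq: normal form} satisfy the following estimates:
\begin{itemize}
\item $v(b_j)\ge c$ and $v(Q_j)\ge2w_1=c$;
\item $v(m_{jj}z_j)\ge s+w_j\ge w_j+\lambda$;
\item $v(m_{jl}z_l)\ge w_l\ge w_j+\lambda$ for $l>j$.
\end{itemize}
So $v(Tz_j)\ge w_j+\lambda$. Since also $Tt=0$, Lemma~\ref{Lem: weights} gives
\begin{equation}\label{eq: raise}
v(Tg)\ge v(g)+\lambda,\qquad v(N(g))=p\,v(g)\qquad\text{for all }g\in A.
\end{equation}

\begin{Lem}\label{Lem: eigenvalues}
We have $\lambda=c/(2d)$.
\end{Lem}
\begin{proof}
Suppose instead that $\lambda=s<c/(2d)$. By \eqref{eq: raise}, $T$ induces a
$\sk[t]$-linear operator $\overline T$ of degree $\lambda$ on the associated
graded ring $\sk[t,z_1,\dots,z_d]$. Its $p$-th power is induced by $T^p$, so
$\overline T^{\,p}=0$.

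The second inequality in \eqref{eq: slack} is now strict. Hence $b_j$ and $Q_j$
do not contribute to $\overline Tz_j$, and
$$\overline Tz_j=u_jt^s z_j+\sum_{l>j}\overline m_{jl}z_l.$$
Here $\overline m_{jl}\in\sk[t]$, and $u_j\in\sk$ is the coefficient of $t^s$ in
$m_{jj}$. So $\overline T$ preserves $\bigoplus_j\sk[t]z_j$ and acts on it by a
triangular matrix with diagonal entries $u_jt^s$. By the definition of $s$, some
$u_j$ is non-zero. This contradicts the nilpotence of $\overline T$.
\end{proof}

\subsubsection{Comparing a norm with a trace}
Let $f\in J_x$, say $N(f)=T^{p-1}g$ with $g\in\cO_{X,x}$. Put
$g':=g-\gamma(g)\in A$. Then $T^{p-1}g'=T^{p-1}g$, because $T$ kills $\sk[[t]]$.
By \eqref{eq: constant term},
$$v(g')\ge w_1=\frac c2,\qquad \ord_\gamma f\ge v(f).$$
Combining these with \eqref{eq: raise} and Lemma~\ref{Lem: eigenvalues}, we get
$$p\,\ord_\gamma f\ \ge\ v(N(f))\ =\ v(T^{p-1}g')\ \ge\
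\frac c2+(p-1)\frac{c}{2d}\ \ge\ p\,\frac{c}{2d}.$$
This proves Proposition~\ref{Prop: arcs}.\qed

\subsection{Proof of Theorem~\ref{Thm: multiplicity}}\label{Subsec: proof main}
For $x\in\Sigma$ put $\ell_x:=\dim_\sk\cO_{X,x}/J_x$. By Lemma~\ref{Lem: norm}
and Theorem~\ref{Thm: Smith}(1),
\begin{equation}\label{eq: colength}
\ell_x\ge1,\qquad\sum_{x\in\Sigma}\ell_x\le h(X).
\end{equation}
In particular $J_x$ is primary to the maximal ideal.

Since $J_x^{[p]}\subseteq I_x$, Theorem~\ref{Thm: algebra}(4) gives
$\mu(x)\le p^d\ell_x$.

On the other hand, Proposition~\ref{Prop: arcs} and the arc criterion
(Lemma~\ref{Lem: arc criterion}) show that $J_x^{2d}\subseteq\overline{I_x}$.
By Lemma~\ref{Lem: generators} and Theorem~\ref{Thm: algebra}(1)--(3),
\begin{equation}\label{eq: local bound}
\mu(x)=e(I_x)\le(2d)^d\,e(J_x)\le d!\,(2d)^d\,\ell_x.
\end{equation}
Summing either bound over $\Sigma$ proves (1).

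If $h(X)=1$, then \eqref{eq: colength} shows that $|\Sigma|\le1$ and that $J_x$
is the maximal ideal. In the situation of (3), $J_x$ is the maximal ideal by
Theorem~\ref{Thm: Smith}(2). In both cases $e(J_x)=1$, and
\eqref{eq: local bound} gives $\mu(x)\le(2d)^d$.\qed

\subsection{Examples}\label{Subsec: examples}
For diagonal actions on products, both the length of a finite fixed scheme and
the number $h$ are multiplicative.

\begin{Exa}[Equality in characteristic two]
Let $p=2$. The involution $-1$ of an abelian variety $X$ has a fixed scheme of
length $4^d$, and $h(X)=2^d$. The diagonal involution of a product of
hyperelliptic curves of genera $g_1,\dots,g_d$ has a fixed scheme of length
$\prod_i(2g_i+2)$, and $h(X)=\prod_i(g_i+1)$. In both cases
Theorem~\ref{Thm: multiplicity}(1) is an equality.
\end{Exa}

\begin{Exa}[Arbitrary characteristic]
Let $m\geq1$ be prime to $p$, and let $C$ be the smooth projective model of
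$y^p-y=u^m$. It has genus $(p-1)(m-1)/2$. The automorphism $y\mapsto y+1$ has a
single fixed point, of multiplicity $m+1$. For the diagonal action on $X=C^d$,
$$\mu=(m+1)^d,\qquad h(X)=\Bigl(1+\frac{(p-1)(m-1)}2\Bigr)^d.$$
Taking $m=1$ shows that the constant cannot be smaller than $2^d$. Letting $m$
grow shows that the linear dependence on $h(X)$ cannot be improved.
\end{Exa}

\begin{Exa}[The tame case]
Let $X$ be a smooth projective toric surface with $r$ torus-fixed points. Choose
a one-parameter subgroup whose tangent weights at these points are all non-zero.
Take a prime $\ell\neq p$ dividing none of these weights. An element of order
$\ell$ of the subgroup has the $r$ points as isolated fixed points. Here
$h(X)=1$, while $r$ and $\ell$ can be arbitrarily large.
\end{Exa}

\subsection{On complex varieties with an additive group action}
\begin{Cor}\label{Cor: complex}
Let $V$ be a smooth connected complex projective variety of dimension $d\geq1$,
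with an algebraic action of $\mathbb{G}_a$ having finitely many fixed points.
Then $\sum_ib_i(V)\le(2d)^d$.
\end{Cor}
\begin{proof}
The fixed points are the zeros of the vector field generating the action, and
there is at least one by Borel's fixed point theorem. Carrell and Lieberman
\cite{CL} proved that a compact K\"ahler manifold carrying a holomorphic vector
field with a finite non-empty zero set has $H^i(\Omega^j)=0$ for $i\ne j$. So
$h(V)=1$, and $b:=\sum_ib_i(V)$ is the topological Euler characteristic of $V$.

Let $g$ be the automorphism given by $1\in\mathbb{G}_a(\mathbb{C})$. As $\Z$ is
Zariski dense in $\mathbb{G}_a$, the fixed scheme of $g$ is finite. As $g$ is
homotopic to the identity, the Lefschetz formula shows that this scheme has
length $b$.

Spread out $V$ and the action over a finitely generated subring
$B\subseteq\mathbb{C}$. After localising $B$, we may assume that:
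\begin{itemize}
\item the geometric fibres are smooth, connected and projective, with $h=1$;
\item the fixed scheme of $g$ is finite and flat of degree $b$ over $B$.
\end{itemize}
Let $X$ be the geometric fibre over a closed point, of characteristic $p$. On
$X$ we have $g^p=\mathrm{id}$, and $g\ne\mathrm{id}$ because its fixed scheme is
finite. Theorem~\ref{Thm: multiplicity}(2) gives $b\le(2d)^d$.
\end{proof}

\section{Automorphisms of large $p$-power order}
\subsection{Statement of the main result}
\begin{Thm}\label{Thm: order}
Let $\sigma$ be an automorphism of $X$ of order $p^n$, $n\geq1$. Suppose that
$\tau:=\sigma^{p^{n-1}}$ has an isolated fixed point. Then
$$(p-1)\,p^{n-1}\le d\,\bigl(p\,h(X)-1\bigr).$$
If $h(X)=1$, then $p^{n-1}\le d$, and hence $n\le d$.
\end{Thm}

\begin{Exa}\label{Exa: order}
Let $d=p^{n-1}$ and $X=(\PP^1)^d$, and define
$$\sigma(y_1,\dots,y_d)=(y_2,\dots,y_d,\,y_1+1).$$
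Then $\sigma^d$ adds $1$ to each coordinate. So $\sigma$ has order $p^n$, and
the only fixed point of $\sigma^d$ is $(\infty,\dots,\infty)$. The inequality of
the theorem is an equality here.
\end{Exa}

\subsection{Proof of Theorem~\ref{Thm: order}}
We apply the previous sections to the wild symmetry $\tau$. Let $x$ be an
isolated fixed point of $\tau$, with local ring $(R,\fm)$, and put
$\ell:=\dim_\sk R/J_x$. The orbit of $x$ under $\sigma$ has $p^a$ points for some
$a\le n-1$. As $\sigma$ commutes with $\tau$, these are all isolated fixed points
of $\tau$, and their norm ideals all have colength $\ell$. By
Theorem~\ref{Thm: Smith}(1),
\begin{equation}\label{eq: orbit}
p^a\ell\le h(X).
\end{equation}

Put $\rho:=\sigma^{p^a}$ and $q:=p^{n-1-a}$. Then $\rho$ fixes $x$, and
$\tau=\rho^q$. The operator $S:=\rho^*-1$ on $R$ satisfies \eqref{eq: Leibniz}
with $\varepsilon=1$, and $T=S^q$. Since $S$ is nilpotent, there are generators
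$x_1,\dots,x_d$ of $\fm$ with
$$Sx_j\in\sum_{l>j}\sk\,x_l+\fm^2.$$
Let $v$ be the valuation of $\widehat R$ for which $x_j$ has weight $w_j=d+j-1$.
Elements of $\fm^2$ have valuation at least $2d\ge w_j+1$. So
$v(Sx_j)\ge w_j+1$ for all $j$. By Lemma~\ref{Lem: weights}, $S$ raises $v$ by
at least $1$, and $\rho^*$ preserves $v$.

The elements $1,x_1,\dots,x_1^\ell$ are linearly dependent modulo $J_x$. So
$J_x$ contains a non-zero polynomial $f$ in $x_1$ of degree at most $\ell$, and
$v(f)\le d\ell$. Write $N(f)=\Tr g$. Since the trace kills constants, we may
assume $g\in\fm$, so that $v(g)\geq d$. Then
$$p\,d\,\ell\ \ge\ p\,v(f)\ =\ v(N(f))\ =\ v\bigl(S^{q(p-1)}g\bigr)\ \ge\ d+q(p-1).$$
Multiplying by $p^a$ and using \eqref{eq: orbit}, we obtain
$$(p-1)\,p^{n-1}\le d\,\bigl(p\,h(X)-p^a\bigr)\le d\,\bigl(p\,h(X)-1\bigr).$$
When $h(X)=1$ this reads $p^{n-1}\le d$. As $d<p^d$, it follows that
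$n\le d$.\qed

\subsection{On Cremona groups}
The theorem can be applied to each step of a tower of fibrations.

\begin{Cor}\label{Cor: Cremona}
Let $\sigma\in\Cr_d(\sk)$ have order $p^n$. Suppose that there are
$\sigma$-stable subfields
$$\sk=K_0\subset K_1\subset\dots\subset K_r=\sk(\PP^d)$$
with the following properties for $1\le i\le r$:
\begin{enumerate}[(a)]
\item $K_i$ is the function field of a smooth, projective, geometrically
connected variety $X_i$ over $K_{i-1}$, of dimension $d_i\ge1$, with
$H^j(X_i,\cO_{X_i})=0$ for $j>0$;
\item the subgroup $G_i$ of $\langle\sigma|_{K_i}\rangle$ fixing $K_{i-1}$
pointwise acts biregularly on $X_i$;
\item if $G_i\neq1$, its subgroup of order $p$ has an isolated fixed point over
an algebraic closure of $K_{i-1}$.
\end{enumerate}
Then $n\le d$.
\end{Cor}
\begin{proof}
Theorem~\ref{Thm: order}, applied over an algebraic closure of $K_{i-1}$, gives
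$|G_i|\le p^{d_i}$. Therefore
$p^n=\prod_i|G_i|\le p^{d_1+\dots+d_r}=p^d$.
\end{proof}

\begin{Exa}\label{Exa: Witt}
Translation by $1$ on the group of Witt vectors of length $d$ is an element
$\sigma\in\Cr_d(\sk)$ of order $p^d$. The truncation maps give a tower as in
Corollary~\ref{Cor: Cremona}, with all $X_i=\PP^1$. So the corollary is sharp.

If $d\ge2$ and $(p,d)\ne(2,2)$, then $p^{d-1}>d$. By Theorem~\ref{Thm: order},
$\sigma^{p^{d-1}}$ then has no isolated fixed point on any smooth projective
model on which $\sigma$ acts biregularly.
\end{Exa}

\section{Appendix: arcs and integral closure}
For completeness we prove the standard form of the valuative criterion used in
\S~\ref{Subsec: proof main}.

\begin{Lem}\label{Lem: arc criterion}
Let $(R,\fm)$ be the local ring of $X$ at a closed point $x$, let $\fa$ be an
$\fm$-primary ideal, and let $f\in R$. If $\ord_\gamma f\ge\ord_\gamma\fa$ for
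every arc $\gamma$ of $R$, then $f\in\overline{\fa}$.
\end{Lem}
\begin{proof}
We may assume $f\ne0$. Choose an affine neighbourhood of $x$ on which $f$ is
regular, and regard $\fa$ as the ideal of a subscheme supported at $x$. Let $W$
be the normalised blow-up of this ideal. Then $f\in\overline{\fa}$ if and only
if $\ord_Ef\ge\ord_E\fa$ for every prime component $E$ of the divisor defined by
$\fa\cO_W$. This is the description of integral closure by Rees valuations
\cite[Ch.~10]{HS}.

Such a component $E$ maps to $x$. At a general closed point $y$ of $E$, both $W$
and $E$ are smooth. Let $u$ be a local equation of $E$ at $y$. As $y$ is general,
$$\fa\,\cO_{W,y}=(u^{\ord_E\fa}),\qquad f\,\cO_{W,y}=(u^{\ord_Ef}).$$
Since $u$ is part of a regular system of parameters, there is a local
$\sk$-homomorphism $\cO_{W,y}\to\sk[[t]]$ sending $u$ to $t$. Its restriction to
$R$ is an arc $\gamma$ with $\ord_\gamma\fa=\ord_E\fa$ and
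$\ord_\gamma f=\ord_Ef$. The hypothesis gives $\ord_Ef\ge\ord_E\fa$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} E.~Akyildiz and J.~B.~Carrell, \emph{A generalization of the
Kostant--Macdonald identity}, Proc. Nat. Acad. Sci. U.S.A. \textbf{86} (1989),
3934--3937.

\bibitem{Artin} M.~Artin, \emph{Wildly ramified $\Z/2$ actions in dimension
two}, Proc. Amer. Math. Soc. \textbf{52} (1975), 60--64.

\bibitem{CL} J.~B.~Carrell and D.~I.~Lieberman, \emph{Holomorphic vector fields
and Kaehler manifolds}, Invent. Math. \textbf{21} (1973), 303--309.

\bibitem{CR} A.~Chatzistamatiou and K.~R\"ulling, \emph{Higher direct images of
the structure sheaf in positive characteristic}, Algebra Number Theory
\textbf{5} (2011), 693--775.

\bibitem{Dol09} I.~V.~Dolgachev, \emph{On elements of order $p^s$ in the plane
Cremona group over a field of characteristic $p$}, Proc. Steklov Inst. Math.
\textbf{264} (2009); arXiv:0811.1390.

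\bibitem{Dol10} I.~V.~Dolgachev, \emph{Finite subgroups of the plane Cremona
group}, Algebraic geometry in East Asia, Seoul 2008, Adv. Stud. Pure Math.
\textbf{60}, Math. Soc. Japan, 2010.

\bibitem{DK} I.~Dolgachev and J.~Keum, \emph{Wild $p$-cyclic actions on K3
surfaces}, J. Algebraic Geom. \textbf{10} (2001), 101--131.

\bibitem{Tohoku} A.~Grothendieck, \emph{Sur quelques points d'alg\`ebre
homologique}, T\^ohoku Math. J. \textbf{9} (1957), 119--221.

\bibitem{HS} C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings,
and modules}, London Math. Soc. Lecture Note Ser. \textbf{336}, Cambridge Univ.
Press, 2006.

\bibitem{IS} H.~Ito and S.~Schr\"oer, \emph{Wildly ramified actions and surfaces
of general type arising from Artin--Schreier curves}, arXiv:1103.0088.

\bibitem{Kunz} E.~Kunz, \emph{Characterizations of regular local rings of
characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

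\bibitem{Lech} C.~Lech, \emph{Note on multiplicities of ideals}, Ark. Mat.
\textbf{4} (1960), 63--86.

\bibitem{LS} D.~Lorenzini and S.~Schr\"oer, \emph{Moderately ramified actions in
positive characteristic}, Math. Z. \textbf{295} (2020); arXiv:1904.08371.

\bibitem{Nakajima} S.~Nakajima, \emph{$p$-ranks and automorphism groups of
algebraic curves}, Trans. Amer. Math. Soc. \textbf{303} (1987), 595--607.

\bibitem{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology},
Acta Math. \textbf{221} (2018), 203--409.

\end{thebibliography}
\end{document}
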